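\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Forcing rooted immersions through maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every loopless multigraph on $n$ vertices with maximum degree at most $(13/27-o(1))n$ can be realized by edge-disjoint paths in $K_n$. This matches a construction of Gir\~ao and M\'esz\'aros and determines the constant in the terminal-pairability problem posed by Csaba, Faudree, Gy\'arf\'as, Lehel, and Schelp in 1992. The corresponding constant for $K_{n,n}$ is $1/3$. We also show that the smallest maximum degree of a path-pairable graph on $n$ vertices is $(1+o(1))\log n/\log\log n$.
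\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Terminal-pairability}

All graphs here are finite and simple, and multigraphs may have parallel edges but no loops. A \emph{demand graph} for a graph $G$ is a multigraph $D$ on $V(G)$, and its edges are called \emph{demands}. We say that $G$ \emph{realizes} $D$ if there are pairwise edge-disjoint paths in $G$, one for each demand, joining the ends of that demand. Let $\tau(G)$ be the largest integer $\Delta$ such that $G$ realizes every demand graph of maximum degree at most $\Delta$. Motivated by the design of communication networks, Csaba, Faudree, Gy\'arf\'as, Lehel, and Schelp \cite{CFGLS} raised the following question in 1992.

\begin{problem}[\cite{CFGLS}]\label{prob:main}
How large is $\tau(K_n)$?
\end{problem}

When the demands have high multiplicity, almost every path needs two edges, so $\tau(K_n)\le n/2+O(1)$. Csaba et al.\ proved a lower bound of about $n/7.5$ and conjectured that $n/2$ is attained when $n\equiv2\pmod 4$. Gy\H{o}ri, Mezei, and M\'esz\'aros \cite{GMM1} raised the lower bound to $n/3-O(1)$; see also Kosowski \cite{Ko}. Gir\~ao and M\'esz\'aros \cite{GM} then disproved the conjecture, using demand graphs made of disjoint triangles. The best bounds known to us are thus
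$$\frac n3-O(1)\le\tau(K_n)\le\frac{13n}{27}+O(1).$$

For $K_{n,n}$, Gy\'arf\'as and Schelp \cite{GS} considered demands joining the two sides and conjectured that the threshold is about $n/3$. The best lower bound known to us is $(1/4-o(1))n$, due to Colucci, Erd\H{o}s, Gy\H{o}ri, and Mezei \cite{CEGM1,CEGM2}.

The same question has a sparse counterpart. A graph of even order $n$ is \emph{path-pairable} if it realizes every perfect matching on its vertex set. Faudree, Gy\'arf\'as, and Lehel \cite{FGL} showed that such a graph has maximum degree at least $(1-o(1))\log n/\log\log n$. The sparsest examples known to us, due to Gy\H{o}ri, Mezei, and M\'esz\'aros \cite{GMM2}, have maximum degree of order $\log n$.

\subsection{Rooted immersion}

A realization of $D$ is a \emph{rooted immersion}: an immersion of $D$ in $G$ in which the position of every branch vertex is prescribed. This suggests using the methods developed for clique immersions in dense graphs. Gauthier, Le, and Wollan \cite[Lemma 2.1]{GLW} link prescribed branch vertices in two steps. They first split off as many paths of length two as they can. They then count the spare edges at each vertex to show that these suffice to link the remaining pairs by slightly longer paths. Fox, Pach, and Suk \cite{FPS} use a similar division into short and long paths.

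We follow this plan, and arrange both steps so that almost no edge is wasted. This answers Problem \ref{prob:main} asymptotically.

\begin{theorem}\label{thm:main}
$\tau(K_n)=(13/27+o(1))n$.
\end{theorem}

The gap between $13/27$ and $1/2$ is caused entirely by short odd cycles of demands. Theorem \ref{thm:main} is the case $g=3$ of the following result.

\begin{theorem}\label{thm:girth}
Fix an odd integer $g\ge3$. The largest $\Delta$ such that $K_n$ realizes every demand graph with maximum degree at most $\Delta$ and no odd cycle shorter than $g$ is
$$\Big(\frac12-\frac1{6g^2}+o(1)\Big)n.$$
\end{theorem}

In particular, the conjecture of Csaba et al.\ is asymptotically true for bipartite demand graphs. The same argument proves the conjecture of Gy\'arf\'as and Schelp asymptotically, even when demands inside the two sides are allowed.

\begin{theorem}\label{thm:bip}
$\tau(K_{n,n})=(1/3+o(1))n$.
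\end{theorem}

For path-pairable graphs, we show that the lower bound of Faudree, Gy\'arf\'as, and Lehel is sharp, including its constant.

\begin{theorem}\label{thm:sparse}
For even $n$, the smallest maximum degree of a path-pairable graph on $n$ vertices is $(1+o(1))\log n/\log\log n$.
\end{theorem}

All four results are asymptotic, and we do not determine the lower order terms.

\subsection{Notation}

In Sections \ref{sec:dense}--\ref{sec:degree}, $G$ is either $K_n$ or $K_{n,n}$, and $V=V(G)$. The two classes of $K_{n,n}$ are its \emph{sides}, and each is \emph{opposite} to the other. We regard $K_n$ as having the single side $V$, which is opposite to itself. The side opposite to $S$ is denoted by $S^*$. A demand is \emph{inner} if its ends lie in the same side, and \emph{crossing} if they lie in opposite sides. In $K_n$ every demand is both inner and crossing.

For a demand graph $D_i$, we write $m_i(xy)$ for the number of demands between $x$ and $y$, and $d_i(x)$ for the degree of $x$. In a union of demand graphs, multiplicities add. A \emph{cherry} is a path $xvy$ of length two in $G$, and $x,y$ are its \emph{ends}. The Cartesian product of graphs $K$ and $K'$ is denoted by $K\square K'$. Since every walk contains a path with the same ends, it is always enough to realize demands by edge-disjoint walks. Logarithms are natural, and implicit constants may depend on the fixed parameters $\eps$ and $g$.

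Section \ref{sec:dense} shows how to realize demands in a dense graph with evenly distributed edges. Section \ref{sec:cherries} deals with demands of high multiplicity, while leaving such a graph behind. We deduce Theorems \ref{thm:main}--\ref{thm:bip} in Section \ref{sec:degree}, and prove Theorem \ref{thm:sparse} in Section \ref{sec:sparse}.

\section{Rooted immersion in dense graphs}\label{sec:dense}

We will spread each demand over many short paths and then select one path for each demand. The selection uses a form of the hypergraph matching theorems of Pippenger and Kahn. It is the bipartite small codegree theorem of Delcourt and Postle, in the case where no configurations are forbidden.

\begin{proposition}[\cite{DP}]\label{prop:DP}
For every integer $r\ge2$ and every $\beta>0$ there is $\xi>0$ such that the following holds for all large $d$. Consider a multi-hypergraph on the disjoint union of sets $\mathcal A$ and $\mathcal B$, in which every edge has at most $r$ vertices, exactly one of them in $\mathcal A$. Suppose that all degrees in $\mathcal A$ are at least $(1+d^{-\xi})d$, all degrees in $\mathcal B$ are at most $d$, and any two vertices lie in at most $d^{1-\beta}$ common edges. Then some matching covers $\mathcal A$.
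\end{proposition}

We use it in a weighted form. Given disjoint finite sets of \emph{demands} and \emph{resources}, a \emph{route} is a set consisting of one demand and at most three resources. Given a family of routes with non-negative weights, the \emph{load} of an element, or of a pair of elements, is the total weight of the routes containing it.

\begin{lemma}\label{lem:round}
Fix $0<\eps<1/2$ and let $t$ be large. Suppose that in a weighted family of routes
\begin{itemize}
\item every demand lies in at most $t^2$ routes and has load at least $1-\eps/2$;
\item every resource has load at most $1-\eps$; and
\item every pair of distinct elements has load at most $t^{-1/2}$.
\end{itemize}
Then the family contains pairwise disjoint routes covering all demands.
\end{lemma}

\begin{proof}
Take $\lfloor t^3\omega\rfloor$ copies of each route of weight $\omega$, and put $d=(1-\eps)t^3$. Resources have degree at most $d$, and demands have degree at least $(1-\eps/2)t^3-t^2$. Two elements lie in at most $t^{5/2}\le d^{6/7}$ common edges. Apply Proposition \ref{prop:DP} with $r=4$ and $\beta=1/7$.
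\end{proof}

Let $B$ be a $0/1$ matrix indexed by $V\times V$, and let $b:V\to[0,1]$. We call $B$ \emph{$b$-uniform} if for every side $S$,
\begin{align}
\Big|\sum_{v\in S^*}B_{xv}-b(x)n\Big|&\le n^{0.6}\quad\text{for all }x\in S,\label{eq:U1}\\
\Big|\sum_{x\in X}\sum_{v\in Y}\big(B_{xv}-b(x)\big)\Big|&\le n^{1.6}\quad\text{for all }X\subseteq S,\ Y\subseteq S^*.\label{eq:U2}
\end{align}

\begin{lemma}\label{lem:typical}
Let $B$ be $b$-uniform, let $S$ be a side, and let $f:S\to[0,1]$. Then all but at most $n^{0.8}$ vertices $v\in S^*$ satisfy
$$\sum_{x\in S}f(x)B_{xv}\le\sum_{x\in S}f(x)b(x)+n^{0.8}.$$
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices for which the inequality fails. Since $f$ is a convex combination of indicator functions of subsets of $S$, \eqref{eq:U2} gives
$$|Y|n^{0.8}\le\sum_{x\in S}\sum_{v\in Y}f(x)\big(B_{xv}-b(x)\big)\le n^{1.6}.\qedhere$$
\end{proof}

A \emph{frame} in $G$ is a pair $(A,P)$ of disjoint sets of edges, in which the edges of $A$ are oriented. We put $A_{xv}=1$ if $A$ contains the arc from $x$ to $v$, and $P_{uv}=P_{vu}=1$ if $uv\in P$. All other entries are $0$. The arcs leaving $x$ are the spare edges with which the paths of $x$ begin, and the edges of $P$ serve as middle edges. The next lemma says that in a uniform frame it is enough to count them.

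\begin{lemma}\label{lem:dense}
Fix $0<\eps<1/2$ and let $n$ be large. Let $(A,P)$ be a frame such that $A$ is $a$-uniform and $P$ is $p$-uniform, where $p$ is constant. Let $D_2$ consist of inner demands with all multiplicities at most $n^{0.1}$, and let $D_3$ consist of crossing demands. If
\begin{equation}\label{eq:budget}
d_2(x)+d_3(x)\le(a(x)-\eps)n\qquad\text{and}\qquad\sum_{y\in S}d_3(y)\le(p-\eps)n^2
\end{equation}
for every vertex $x$ and every side $S$, then $D_2\cup D_3$ can be realized using only edges of $A\cup P$.
\end{lemma}

\begin{proof}
Note that \eqref{eq:budget} forces $a(x)\ge\eps$ and $p\ge\eps$. Let $N^+(x)$ be the out-neighborhood of $x$ in $A$. Call two vertices $x,y$ of the same side an \emph{atypical pair} if
$$|N^+(x)\cap N^+(y)|<a(x)a(y)n-2n^{0.8}.$$
By \eqref{eq:U1}, such a pair satisfies $|N^+(y)\cap N^+(x)|<a(y)|N^+(x)|-n^{0.8}$. Applying \eqref{eq:U2} with $Y=N^+(x)$, we see that $x$ lies in at most $n^{0.8}$ atypical pairs. These pairs carry at most $n^{0.9}$ demands of $D_2$ at each vertex, and at most $n^{1.9}$ in total.

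We replace each such demand $xy$ by two crossing demands $xz,zy$, which we add to $D_3$. Here $z\ne x,y$ is a vertex of the opposite side that has been chosen least often so far. Each degree changes by $O(n^{0.9})$, so \eqref{eq:budget} still holds up to errors $o(n)$ and $o(n^2)$, respectively. It suffices to realize the new demands, and we keep the names $D_2,D_3$ for them.

The resources are the edges of $A\cup P$, and the routes are as follows.
\begin{itemize}
\item A demand $xy$ of $D_2$ has a route for each $v\in N^+(x)\cap N^+(y)$. It uses the arcs $xv,yv$ and has weight $1/(a(x)a(y)n)$.
\item A demand $xy$ of $D_3$ has a route for each $v\in N^+(x)$ and $u\in N^+(y)$ with $uv\in P$. It uses $xv,vu,yu$ and has weight $1/(a(x)a(y)pn^2)$.
\end{itemize}
Every demand has load at least $1-o(1)$. For $D_2$ this holds because its pairs are not atypical, and for $D_3$ it follows from \eqref{eq:U1} for $A$ and \eqref{eq:U2} for $P$.

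Call a resource \emph{overloaded} if its load exceeds $1-\eps/2$. For $x,u$ in the same side $S$, put
$$\varphi(x,u)=\sum_{y\in S^*}\frac{m_3(xy)A_{yu}}{a(y)},$$
so that $0\le\varphi(x,u)\le n/\eps$.

\begin{claim}\label{cl:arcs}
At most $2n^{0.8}$ overloaded arcs leave any vertex.
\end{claim}

\begin{proof}
Let $x\in S$. The load of an arc $xv$ is
$$\frac1{a(x)n}\sum_{y\in S}\frac{m_2(xy)}{a(y)}A_{yv}+\frac1{a(x)pn^2}\sum_{u\in S}\varphi(x,u)P_{uv}.$$
Apply Lemma \ref{lem:typical} to $A$ with $f(y)=\eps m_2(xy)/(a(y)n^{0.1})$, and to $P$ with $f(u)=\eps\varphi(x,u)/n$. For all but $2n^{0.8}$ vertices $v$, the first sum is at most $d_2(x)+o(n)$ and the second is at most $p\sum_u\varphi(x,u)+o(n^2)$. By \eqref{eq:U1} we have $\sum_u\varphi(x,u)=d_3(x)n+o(n^2)$. For these $v$ the load is therefore at most
$$\frac{d_2(x)+d_3(x)}{a(x)n}+o(1)\le1-\eps+o(1).\qedhere$$
\end{proof}

\begin{claim}\label{cl:middle}
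At most $2n^{1.8}$ edges of $P$ are overloaded.
\end{claim}

\begin{proof}
Fix a side $S$. The load of an edge $uv\in P$ with $u\in S$ and $v\in S^*$ is
$$\frac1{pn^2}\sum_{x\in S}\frac{\varphi(x,u)}{a(x)}A_{xv}.$$
Apply Lemma \ref{lem:typical} to $A$ on the side $S^*$, with $f(y)=\eps d_3(y)/(a(y)n)$. All but $n^{0.8}$ vertices $u\in S$ satisfy
$$\sum_{x\in S}\varphi(x,u)=\sum_{y\in S^*}\frac{d_3(y)}{a(y)}A_{yu}\le\sum_{y\in S^*}d_3(y)+o(n^2)\le(p-\eps+o(1))n^2.$$
Fix such a vertex $u$, and apply Lemma \ref{lem:typical} to $A$ on the side $S$, with $f(x)=\eps^2\varphi(x,u)/(a(x)n)$. For all but $n^{0.8}$ vertices $v$, the load of $uv$ is at most $(p-\eps)/p+o(1)\le1-\eps+o(1)$.
\end{proof}

Discard all routes containing an overloaded resource. By Claims \ref{cl:arcs} and \ref{cl:middle}, a demand of $D_2$ loses $O(n^{0.8})$ routes, each of weight $O(n^{-1})$. A demand of $D_3$ loses $O(n^{1.8})$ routes, each of weight $O(n^{-2})$. So every demand still has load at least $1-o(1)$.

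It remains to bound the loads of pairs. A demand and a resource have load $O(1/n)$. Two arcs with distinct tails $x,y$ lie together only in routes of demands $xy$, and in at most one route of each. Their load is thus $O(m_2(xy)/n+m_3(xy)/n^2)=O(n^{-0.9})$. An arc with tail $x$ and an edge of $P$ lie together in at most one route of each demand of $D_3$ at $x$, so their load is $O(1/n)$. All other pairs have load $0$.

Lemma \ref{lem:round}, applied with $t=n$ and with $\eps/2$ in place of $\eps$, now gives edge-disjoint walks for all demands.
\end{proof}

The bound on the multiplicities in $D_2$ was needed to control the load of a pair of arcs. Demands of higher multiplicity require a different argument.

\section{Realizing multi-edges via paths of length two}\label{sec:cherries}

Throughout this section $g\ge3$ is a fixed odd integer, and
$$\rho=\frac12\Big(1-\frac1{g^2}\Big).$$
We show that degree almost $\rho n$ can be served by cherries, whatever the multiplicities. A family of edge-disjoint cherries is a matching in a graph whose vertices are the edges of $G$. We write the demands as an average of disjoint unions of edges and odd cycles, which reduces the problem to matchings in products of two such graphs. The worst case is the product of two $g$-cycles, where a matching misses one of the $g^2$ vertices. This gives a family with the right behavior on average. We then need a single family that behaves like the average, and whose unused edges form a uniform frame.

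We use two known results. A \emph{fractional matching} of a graph $F$ is a function $w:E(F)\to[0,1]$ such that $w(x):=\sum_yw(xy)\le1$ for every vertex $x$. Call a spanning subgraph $H$ of $F$ \emph{basic} if each of its components is a vertex, an edge, or an odd cycle. Let $w_H$ be $1$ on the single-edge components of $H$, $1/2$ on its cycles, and $0$ elsewhere.

\begin{proposition}[Balinski \cite{Ba}]\label{prop:half}
Every fractional matching of $F$ is a convex combination of functions $w_H$ with $H$ basic.
\end{proposition}

\begin{proposition}[Chekuri--Vondr\'ak--Zenklusen \cite{CVZ}]\label{prop:CVZ}
Let $0<\gamma<1/2$, and let $z$ be a convex combination of incidence vectors of matchings of a graph $\Gamma$. There is a random matching $M$ of $\Gamma$ with $\PP(e\in M)=(1-\gamma)z_e$ for every edge $e$, and with the following property. For every $f:E(\Gamma)\to[0,1]$ and $\delta\in[0,1]$, the sum $Z=\sum_{e\in M}f(e)$ satisfies
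\begin{align*}
\PP\big(Z\le(1-\delta)\mu\big)&\le e^{-\gamma\delta^2\mu/20}\quad\text{if }0\le\mu\le\EE Z,\\
\PP\big(Z\ge(1+\delta)\mu\big)&\le e^{-\gamma\delta^2\mu/20}\quad\text{if }\mu\ge\EE Z.
\end{align*}
\end{proposition}

It follows that whenever $\mu\ge\EE Z$ and $\delta\in[0,1]$,
\begin{equation}\label{eq:conc}
\PP\big(|Z-\EE Z|>\delta\mu\big)\le2e^{-\gamma\delta^2\mu/40}.
\end{equation}
Indeed, if $\delta\mu\le\EE Z$, use both bounds with $\EE Z$ in place of $\mu$. Otherwise only the upper tail matters, and we use the second bound with $(\EE Z+\delta\mu)/2$ in place of $\mu$ and $1$ in place of $\delta$.

\begin{lemma}\label{lem:product}
Let $H$ be basic with no odd cycle shorter than $g$, and let $K,K'$ be two of its components. There is a random matching of $K\square K'$ which contains each copy of each edge $e\in E(K)\cup E(K')$ with probability $\rho w_H(e)$.
\end{lemma}

\begin{proof}
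We may delete edges at random, so it is enough to obtain probabilities at least $\rho w_H(e)$. Recall that $\rho<1/2$. By symmetry there are four cases.

\textbf{Case 1:} Neither component is a cycle. Then $K\square K'$ is a vertex, an edge, or a $4$-cycle. A uniformly random maximum matching contains each edge with probability at least $1/2$.

\textbf{Case 2:} $K$ is a $k$-cycle and $K'$ is a vertex. A uniformly random maximum matching contains each edge with probability $(k-1)/(2k)\ge1/4$.

\textbf{Case 3:} $K$ is a $k$-cycle and $K'$ is an edge. Call the copies of $K'$ \emph{rungs}. With probability $k/(2k-2)$, take a uniformly random rung together with the perfect matchings of the two paths that remain of the copies of $K$. Otherwise take all rungs. Each cycle edge is taken with probability
$$\frac k{2k-2}\cdot\frac{k-1}{2k}=\frac14.$$
The matching is always perfect, so each rung is taken with probability $1/2$.

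\textbf{Case 4:} $K$ is a $k$-cycle and $K'$ is an $\ell$-cycle. Take the same maximum matching in every copy of $K$. The uncovered vertices form one copy of $K'$, and we add a maximum matching of that copy. The result has $(k\ell-1)/2$ edges, at least half of which lie in copies of $K$. Exchanging the roles of $K$ and $K'$ gives a matching of the same size with at most half of its edges in copies of $K$. Hence a suitable random choice between the two has $(k\ell-1)/4$ edges of each kind in expectation. Now rotate both cycles independently and uniformly at random. There are $k\ell$ edges of each kind, so each is taken with probability
$$\frac14\Big(1-\frac1{k\ell}\Big)\ge\frac14\Big(1-\frac1{g^2}\Big)=\frac\rho2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:cherries}
Let $F$ be a graph on $V$ with no odd cycle shorter than $g$, each of whose edges lies within a side. Let $w$ be a fractional matching of $F$. There is a random family of edge-disjoint cherries, with ends adjacent in $F$, such that for every $xy\in E(F)$,
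\begin{enumerate}[label=(\alph*)]
\item\label{it:upper} each cherry $xvy$ is present with probability at most $\rho w(xy)$; and
\item\label{it:lower} the expected number of cherries with ends $x,y$ is at least $(1-2n^{-1/2})\rho w(xy)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n\ge4$. By Proposition \ref{prop:half}, there is a random basic subgraph $H$ of $F$ with $\EE w_H=w$. Replace each cycle of $H$ longer than $\sqrt n$ by a uniformly random maximum matching of it. Now every component of $H$ has at most $\sqrt n$ vertices and lies in one side, and
$$(1-n^{-1/2})w\le\EE w_H\le w.$$

Let $K,K'$ be distinct components of $H$ in opposite sides. Identify the edge $xv$ of $G$, where $x\in K$ and $v\in K'$, with the vertex $(x,v)$ of $K\square K'$. The edges of $K\square K'$ are then the cherries $xvy$ with $xy\in E(K)$ and $v\in K'$, together with those with $xy\in E(K')$ and $v\in K$. A matching is a family of edge-disjoint cherries.

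Take the matching of Lemma \ref{lem:product} for every unordered pair $\{K,K'\}$. Different pairs use different edges of $G$. Given $H$, a cherry $xvy$ is present with probability $\rho w_H(xy)$, unless $v$ lies in the component of $x$, in which case it is absent. There are at least $n-\sqrt n$ choices of $v$ outside that component. Both assertions follow by averaging over $H$.
\end{proof}

Combining this with Lemma \ref{lem:dense} gives our main technical statement.

\begin{lemma}\label{lem:main}
Fix $\alpha,\eps\in(0,1/2)$ and let $n$ be large. Let $D_2$ consist of inner demands and have no odd cycle shorter than $g$, and let $D_3$ consist of crossing demands. Suppose that for every vertex $x$ and every side $S$,
\begin{enumerate}[label=(\roman*)]
\item\label{it:1} $d_2(x)\le(\rho-\eps)n$;
\item\label{it:2} $d_2(x)+d_3(x)\le(\alpha-\eps)n$; and
\item\label{it:3} $\sum_{y\in S}d_3(y)\le(1-2\alpha-\eps)n^2$.
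\end{enumerate}
Then $G$ realizes $D_2\cup D_3$.
\end{lemma}

\begin{proof}
Let $F$ be the graph of pairs $xy$ with $m_2(xy)>n^{0.1}$. Call the demands of $D_2$ on these pairs \emph{heavy}, and let $h(x)$ be the number of heavy demands at $x$. For $xy\in E(F)$, put
$$w(xy)=\frac{(1+\eps)m_2(xy)}{\rho n}.$$
By \ref{it:1}, $w(x)\le(1+\eps)(\rho-\eps)/\rho\le1$, so $w$ is a fractional matching. Put
$$a_0(x)=\alpha-\rho w(x)=\alpha-(1+\eps)\frac{h(x)}n\qquad\text{and}\qquad p_0=1-2\alpha.$$
Since $h(x)\le n/2$, \ref{it:2} gives
\begin{equation}\label{eq:rest}
0\le d_2(x)+d_3(x)-h(x)\le\big(a_0(x)-\eps/2\big)n.
\end{equation}

Take the random family of cherries from Lemma \ref{lem:cherries}. A cherry containing the edge $xv$ has $x$ or $v$ as an end. By \ref{it:upper}, the edge $xv$ is therefore unused with probability at least
$$1-\rho w(x)-\rho w(v)=a_0(x)+a_0(v)+p_0.$$
So we can assign labels at random to the unused edges in such a way that, overall, each edge $xv$ of $G$ becomes an arc from $x$ to $v$ with probability $a_0(x)$, an arc from $v$ to $x$ with probability $a_0(v)$, and a middle edge with probability $p_0$.

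Define an auxiliary graph $\Gamma$ as follows. Start with the vertex set $E(G)$, and join two edges of $G$ if they form a cherry whose ends are adjacent in $F$. Then attach three pendant edges to each vertex, one for each label. A matching of $\Gamma$ is exactly a family of edge-disjoint cherries of this kind, together with a frame that avoids their edges. We have just constructed a random matching of $\Gamma$. Let $z$ be its vector of edge probabilities.

Apply Proposition \ref{prop:CVZ} to $z$ with $\gamma=\eps/4$. This gives a random family $\mathcal C$ of cherries and a frame $(A,P)$. Put $a=(1-\gamma)a_0$ and $p=(1-\gamma)p_0$.

\begin{claim}\label{cl:good}
With positive probability, $A$ is $a$-uniform, $P$ is $p$-uniform, and $\mathcal C$ contains at least $m_2(xy)$ cherries with ends $x,y$ for every $xy\in E(F)$.
\end{claim}

\begin{proof}
For every edge $xv$ of $G$ we have $\EE A_{xv}=a(x)$ and $\EE P_{xv}=p$. When $G=K_n$ the diagonal entries are $0$. This changes the expected sums in \eqref{eq:U1} and \eqref{eq:U2} by at most $1$ and $n$, respectively. Each of these sums counts edges of the matching with weights in $\{0,1,2\}$, so \eqref{eq:conc} applies after halving.

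With $\mu=n$ and $\delta=n^{-0.4}/4$, each of the $O(n)$ instances of \eqref{eq:U1} fails with probability $e^{-\Omega(n^{0.2})}$. With $\mu=n^2$ and the same $\delta$, each of the $O(4^n)$ instances of \eqref{eq:U2} fails with probability $e^{-\Omega(n^{1.2})}$.

Let $xy\in E(F)$. By Lemma \ref{lem:cherries}, the expected number of cherries of $\mathcal C$ with ends $x,y$ is at most $2m_2(xy)$, and at least
$$(1-\gamma)(1-2n^{-1/2})(1+\eps)m_2(xy)\ge(1+\eps/2)m_2(xy).$$
By \eqref{eq:conc} with $\mu=2m_2(xy)$ and $\delta=\eps/4$, there are fewer than $m_2(xy)$ of them with probability $e^{-\Omega(n^{0.1})}$. A union bound proves the claim.
\end{proof}

Fix an outcome as in Claim \ref{cl:good}, and realize the heavy demands by cherries of $\mathcal C$. We have $a(x)\ge a_0(x)-\eps/4$ and $p\ge p_0-\eps/4$. By \eqref{eq:rest} and \ref{it:3}, the remaining demands satisfy the hypotheses of Lemma \ref{lem:dense} with $\eps/4$ in place of $\eps$. So they can be realized in $A\cup P$, which shares no edge with $\mathcal C$.
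\end{proof}

\section{Forcing a rooted immersion via maximum degree}\label{sec:degree}

We now prove Theorem \ref{thm:girth}, and hence Theorem \ref{thm:main}. The upper bound is the argument of Gir\~ao and M\'esz\'aros \cite{GM}, with $g$-cycles in place of triangles.

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Let $\alpha=\frac12-\frac1{6g^2}$, and let $\rho$ be as in Section \ref{sec:cherries}. Then
$$\alpha-\rho=1-2\alpha=\frac1{3g^2}.$$

For the lower bound, fix $0<\eta<1$. Let $D$ be a demand graph for $K_n$ with maximum degree at most $(1-\eta)\alpha n$ and no odd cycle shorter than $g$. Put each demand independently into $D_2$ with probability $\rho/\alpha$, and into $D_3$ otherwise. By the Chernoff bound, for large $n$ there is an outcome in which every vertex $x$ satisfies
$$d_2(x)\le(1-\eta/2)\rho n\qquad\text{and}\qquad d_3(x)\le(1-\eta/2)(1-2\alpha)n.$$
The hypotheses of Lemma \ref{lem:main} then hold with $\eps=\eta/(6g^2)$, so $K_n$ realizes $D$.

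For the upper bound, let $\Delta\le n$. Take $\lfloor n/g\rfloor$ disjoint $g$-cycles, and give each of their edges multiplicity $\lfloor\Delta/2\rfloor$. This demand graph has $N\ge\Delta n/2-O(n)$ demands. Suppose that $K_n$ realizes it, with $N_i$ paths of length $i$. Clearly $N_1\le n$.

Consider a path of length two. If its middle vertex lies in the same cycle as its ends, or in no cycle, then it uses one of a set of $O(n)$ edges. Otherwise both of its edges run between the same two cycles. There are $g^2$ edges between two cycles and $g$ is odd, so they carry at most $(g^2-1)/2$ such paths. Hence
$$N_2\le\frac{n^2}{2g^2}\cdot\frac{g^2-1}2+O(n)=\frac{\rho n^2}2+O(n).$$
Counting all edges used gives $3N-N_2-2N_1\le n^2/2$. Therefore $\Delta\le(1+\rho)n/3+O(1)=\alpha n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Fix $0<\eps<1/3$, and let $D$ be a demand graph for $K_{n,n}$ with maximum degree at most $(1/3-\eps)n$. Let $D_2$ consist of its inner demands and $D_3$ of its crossing demands. Lemma \ref{lem:main} applies with $\alpha=1/3$ and $g=3$, since then $\rho=4/9$. So $K_{n,n}$ realizes $D$ when $n$ is large.

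Conversely, take a perfect matching between the two sides, and give each of its edges multiplicity $\Delta$. In a realization, all but at most $n$ of the paths have length at least three. Hence $3\Delta n-2n\le n^2$, and $\Delta\le(n+2)/3$.
\end{proof}

\section{Path-pairable graphs of small maximum degree}\label{sec:sparse}

We first recall the argument behind the lower bound of \cite{FGL}. Suppose that a path-pairable graph has $n\ge4$ vertices and maximum degree $\Delta$, so that $\Delta\ge2$. Let $j$ be the largest integer with $4\Delta^j\le n$. Every vertex is at distance greater than $j$ from at least $n/2$ vertices. By Dirac's theorem, the vertices can be paired so that every pair is at distance greater than $j$. Counting edges gives $(j+1)n/2\le\Delta n/2$. Thus $n<4\Delta^\Delta$, and $\Delta\ge(1-o(1))\log n/\log\log n$. So Theorem \ref{thm:sparse} reduces to the following statement.

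\begin{theorem}\label{thm:sparse2}
Fix $0<\eps<1/100$. For every large even $n$, there is a path-pairable graph on $n$ vertices with maximum degree at most $(1+13\eps)\log n/\log\log n$.
\end{theorem}

The count above shows that the paths must be nearly as short as possible, and must be able to use nearly all edges. The classical networks of Bene\v{s} \cite{Be} have paths that are twice too long for this. We use instead a network of the multibutterfly type (see Upfal \cite{Up}), in which each step narrows down the destination. At each step Lemma \ref{lem:round} lets us choose the edges so that the next step is again balanced. The layers are joined by the following graphs, whose existence is a standard probabilistic fact.

\begin{lemma}\label{lem:sampler}
Fix $0<\eps<1$ and $C>0$, and let $b$ be a large integer. Let $r\le b^C$ be a positive integer and $M$ a positive multiple of $b$. There is a bipartite graph with classes $B,B'$ of sizes $rM$ and $M$ such that
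\begin{itemize}
\item vertices of $B$ have degree $b$, and vertices of $B'$ have degree $rb$; and
\item for every $Y\subseteq B'$, at most $\eps|Y|$ vertices of $B$ have more than $(|Y|/M+\eps/2)b$ neighbors in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $B'$ into $b$ parts of equal size. For each part independently, choose a uniformly random map from $B$ onto that part with all fibers of size $rb$, and join each vertex of $B$ to its image. The degrees are as required.

Suppose that the second property fails for a set $Y$ of size $y=\theta M$. Then $0<\theta<1-\eps/2$, and some set $X\subseteq B$ of size $j=\lceil\eps y\rceil$ sends at least $(\theta+\eps/2)jb$ edges to $Y$. For fixed $X$ and $Y$, the number of these edges is a sum of independent hypergeometric variables with total mean $\theta jb$. By Hoeffding's inequalities \cite{Ho}, it is this large with probability at most $e^{-jbI}$, where
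$$I=\Big(\theta+\frac\eps2\Big)\log\frac{\theta+\eps/2}\theta+\Big(1-\theta-\frac\eps2\Big)\log\frac{1-\theta-\eps/2}{1-\theta}.$$
We have $I\ge\eps^2/2$ and $I\ge(\eps/2)\log(1/\theta)-\log2$. Hence $I\ge c\log(e/\theta)$ for some $c=c(\eps)>0$.

For given $y$, the number of choices of $Y$ and $X$ is at most
$$\Big(\frac e\theta\Big)^{j/\eps}\Big(\frac{er}{\eps\theta}\Big)^j\le\exp\big(O(\log b)\,j\log(e/\theta)\big).$$
So for large $b$, the probability of failure is at most $\sum_{y\ge1}e^{-c\eps by/2}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse2}]
Let $\lambda=\log n/\log\log n$, and put
$$r=\lceil\lambda^{1-\eps}\rceil,\qquad q=\Big\lceil\frac{(1+2\eps)\lambda}{2r}\Big\rceil,\qquad s=\lfloor(1+5\eps)q\rfloor,\qquad b=\lceil(1+10\eps)q\rceil.$$
All four numbers tend to infinity with $n$, and $r\le b^{2/\eps}$.

Let $N_0=n/(2qr)$, and let $L$ be the least integer with $br^{L-1}\ge N_0$. Then $L=(1+o(1))\lambda/(1-\eps)$. It follows that $(1-1/r)^{L-1}<1/r$, and so $b(r-1)^{L-1}<N_0$. Changing one factor at a time, we find $r_1,\dots,r_{L-1}\in\{r-1,r\}$ such that $N=br_1\cdots r_{L-1}$ satisfies $N_0\le N\le N_0r/(r-1)$. Since $L+r\le2q(r-1)$ for large $n$, we have
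\begin{equation}\label{eq:size}
(L+r)N\le n\le2qrN.
\end{equation}

Inside a set of $n$ vertices, choose disjoint \emph{layers} $V_0,V_1,\dots,V_L$, with $|V_0|=rN$ and $|V_i|=N$ for $i\ge1$. For $i\ge1$, split $V_i$ into \emph{blocks} of size $br_i\cdots r_{L-1}$, and regard $V_0$ as one block. Arrange the blocks in a tree. The root $V_0$ has the single child $V_1$, and for $1\le i<L$ each block of $V_i$ has $r_i$ children in $V_{i+1}$. The leaves are the $N/b$ blocks of $V_L$, each of size $b$. We add three kinds of edges.
\begin{itemize}
\item Join each block to each of its children by a graph from Lemma \ref{lem:sampler}. Note that a leaf is completely joined to its parent.
\item Split $V_0$ into $N/b$ \emph{groups} of size $rb$, one for each leaf, and join each leaf completely to its group.
\item Partition all $n$ vertices into sets $S_c$, for $c\in V_0$, such that $c\in S_c$, $|S_c|\le2q$, and $c$ is not yet adjacent to any vertex of $S_c$. Join $c$ to the rest of $S_c$.
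\end{itemize}
To see that the last partition exists, give each $c\in V_0$ a set of $2q-1$ places. By \eqref{eq:size}, there are at least as many places as vertices outside $V_0$, and we add dummy vertices to make the numbers equal. Each vertex is barred from at most $2qrb$ places, and each place from at most $2b$ vertices. Both numbers are less than half the number of places, so Hall's theorem gives an assignment.

The resulting graph is simple, and its maximum degree is at most $2rb+1\le(1+13\eps)\lambda$.

Now let a pairing of the vertices be given. A pair inside one set $S_c$ is joined within the star at $c$. For each other pair, we use the stars to move its two ends to their centers in $V_0$. This leaves a demand graph on $V_0$ of maximum degree at most $2q$. Orient it so that all in-degrees and out-degrees are at most $q$.

Place a \emph{token} at the tail of each demand. We will move it through $V_1,\dots,V_L$ to the head of the demand, using every edge at most once in total. A token is \emph{bound for} the leaf whose group contains its head, and for all ancestors of that leaf. A block of size $M$ outside $V_0$ has $M/b$ leaves below it, so at most $Mrq$ tokens are bound for it.

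For $0\le i<L$, call a position of the tokens in $V_i$ \emph{balanced} if every token lies in the block it is bound for, and no vertex holds more than $s$ tokens bound for the same block of $V_{i+1}$. The initial position in $V_0$ is balanced.

\begin{claim}\label{cl:step}
If $i\le L-2$, the tokens can be moved along distinct edges from any balanced position in $V_i$ to a balanced position in $V_{i+1}$.
\end{claim}

\begin{proof}
We treat each block $B'$ of $V_{i+1}$ separately. Let $M=|B'|$, let $B$ be the parent of $B'$, and consider only the tokens bound for $B'$. Each vertex of $B$ holds at most $s$ of them. Divide them into \emph{classes} according to the child of $B'$ they are bound for. Each class has at most $Mrq/r_{i+1}\le(1+\eps)Mq$ tokens.

Fix a class, and let $m(x)$ be the number of its tokens at $x\in B$. We first find a non-negative function $f$ on the edges between $B$ and $B'$ such that
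\begin{equation}\label{eq:flow}
\sum_yf(xy)=m(x),\qquad f(xy)\le\frac{(1+\eps)m(x)}b,\qquad\sum_xf(xy)\le(1+4\eps)q
\end{equation}
for all $x\in B$ and $y\in B'$. For $Y\subseteq B'$, let $\theta_x$ be the proportion of the neighbors of $x$ in $B'$ that lie in $Y$. By the max-flow min-cut theorem, $f$ exists provided that for every $Y$,
$$\sum_{x\in B}m(x)\max\big(0,1-(1+\eps)(1-\theta_x)\big)\le(1+4\eps)q|Y|.$$
If $\theta_x\le|Y|/M+\eps/2$, then the maximum is at most $(1+\eps)|Y|/M$. By Lemma \ref{lem:sampler}, there are at most $\eps|Y|$ other vertices $x$, and each contributes at most $s$. The sum is therefore at most $(1+\eps)^2q|Y|+\eps s|Y|\le(1+4\eps)q|Y|$, as required.

We now apply Lemma \ref{lem:round} with the tokens as demands. The resources are the edges between $B$ and $B'$, together with $s$ \emph{slots} for each vertex of $B'$ and each class. A route of a token at $x$ consists of an edge $xy$ and a slot at $y$ for the class of the token. Its weight is $f(xy)/(sm(x))$, where $f$ and $m$ refer to that class.

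Each token has load $1$ and lies in at most $bs\le b^2$ routes. By \eqref{eq:flow}, an edge has load at most $(1+\eps)s/b$, and a slot has load at most $(1+4\eps)q/s$. Both bounds are at most $1-\eps/2$. Every pair of elements has load at most $(1+\eps)/b$. So Lemma \ref{lem:round} applies with $t=b$ and with $\eps/2$ in place of $\eps$. The tokens receive distinct edges, and the slots ensure that the new position is balanced.
\end{proof}

By Claim \ref{cl:step}, we reach a balanced position in $V_{L-1}$. Fix a leaf. The tokens bound for it define a bipartite multigraph, in which each token joins its current position to its head. This multigraph has maximum degree at most $s\le b$, so by K\H{o}nig's theorem its edges can be properly colored with the $b$ vertices of the leaf. Send each token to its head through the vertex given by its color. These paths of length two exist because the leaf is completely joined to its parent and to its group, and they are edge-disjoint because the coloring is proper.

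Every pair is now joined by a walk, and the walks are edge-disjoint. This proves Theorem \ref{thm:sparse2}, and hence Theorem \ref{thm:sparse}.
\end{proof}

\end{document}
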